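\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,cite,hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ev}{ev}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{An Equivariant Elliott--Evans Theorem for Irrational Rotation Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the Fourier transform of every irrational rotation algebra is an inductive limit automorphism, with building blocks consisting of two circle algebras and two matrix algebras. This solves a problem of Elliott. The cubic and hexic transforms are inductive limit automorphisms as well, but for them the circles have to be replaced by a graph.
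\end{abstract}

\tableofcontents

\section{Introduction}

For an irrational number $\theta$, let $A_\theta$ be the $C^*$-algebra generated by two unitaries with $VU=e^{2\pi i\theta}UV$. The group $SL_2(\Z)$ acts on $A_\theta$ by automorphisms. Its elements of order $2$, $3$, $4$ and $6$ give the flip and the cubic, Fourier and hexic transforms. For instance, the Fourier transform is
\[
U\longmapsto V,\qquad V\longmapsto U^{-1}.
\]

Elliott and Evans \cite{EE} proved that $A_\theta$ is the closure of an increasing union of subalgebras of the form
\begin{equation}\label{ee}
M_q(C(\T))\oplus M_{q'}(C(\T)).
\end{equation}
Walters \cite{W1} showed that the flip is an \emph{inductive limit automorphism}: the subalgebras can be chosen invariant under it. He asked whether the other elements of finite order in $SL_2(\Z)$ also give inductive limit automorphisms. For the Fourier transform, with circle algebras and matrix algebras as building blocks, the question is known as Elliott's inductive limit problem, see \cite{W3,W4}.

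Much has been proved in this direction. The crossed products are AF algebras. This is due to Bratteli and Kishimoto \cite{BK} for the flip, to Walters \cite{W2} for the Fourier transform and generic $\theta$, and to Echterhoff, L\"uck, Phillips and Walters \cite{ELPW} in general. Equivariant projective modules and Morita equivalences were studied in \cite{CL,CK}. Concerning the automorphism itself, Walters constructed inductive limit automorphisms of order four which imitate the Fourier transform \cite{W3}. For generic $\theta$ he also obtained a decomposition of the Fourier transform at the level of $K$-theory \cite{W4}. As far as we know, the problem itself had not been solved for any $\theta$.

In this article we solve it for all irrational $\theta$. We show that $A_\theta$ is the closure of an increasing union of Fourier invariant subalgebras
\[
M_q(C(\T))\oplus M_q(C(\T))\oplus M_q\oplus M_{q'},
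\]
where $q,q'$ are denominators of consecutive convergents of $\theta$. We also answer the question for the cubic and hexic transforms. For these, no decomposition into circle algebras and matrix algebras exists. There is, however, a decomposition with blocks $M_q(C(Y))\oplus M_{q'}$, where $Y$ is the graph with two vertices joined by three edges.

The proof has two main ingredients. The first comes from the work of Savin and Schrohe \cite{SS} on index theory. They use the fact that the Euler operator of index one is equivariant under the metaplectic representation of $U(n)$, and derive equivariant Bott periodicity from it (cf.~\cite{HKT}). We apply this idea, with $n=1$, to the passage between two rational rotation algebras $A_{p/q}$ and $A_{p'/q'}$ with $p'q-pq'=1$. The spectrum of $A_{p/q}$ is a torus, which is the union of an invariant graph $Y$ and a two-dimensional cell. The Euler operator trades this cell for a single point in the spectrum of $A_{p'/q'}$. The result is an isomorphism
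\begin{equation}\label{kk}
A_\theta\simeq M_q(C(Y))\oplus M_{q'}
\end{equation}
in equivariant $KK$-theory. We realize its inverse by an embedding of the block in $A_\theta$.

The second ingredient is a uniqueness theorem. It shows that these embeddings exhaust $A_\theta$ after conjugation by invariant unitaries. Here we follow Schafhauser's method \cite{Sch} and use the equivariant stable uniqueness theorem of Gabe and Szab\'o \cite{GS}. The AF property from \cite{ELPW} enters both the existence and the uniqueness argument.

\section{Rotation Algebras and Their Symmetries}

\paragraph{The field of rotation algebras.}
Put $x\wedge y=x_1y_2-x_2y_1$. For $t\in\R$, the algebra $A_t$ is the universal $C^*$-algebra generated by unitaries $W_x$, $x\in\Z^2$, with
\begin{equation}\label{weyl}
W_xW_y=e^{-\pi i t\,x\wedge y}\,W_{x+y}.
\end{equation}
Thus $U=W_{(1,0)}$ and $V=W_{(0,1)}$. For a compact interval $\Delta$, we define $A_\Delta$ in the same way, with $t$ the coordinate function in a central copy of $C(\Delta)$. There are evaluation maps $\ev_t:A_\Delta\to A_t$, and the kernel of $\ev_\theta$ is generated by $t-\theta$. The group $SL_2(\Z)$ acts on all these algebras by $\alpha_g(W_x)=W_{gx}$.

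Throughout, $\theta$ is irrational, $A=A_\theta$, and $G\subset SL_2(\Z)$ is a subgroup of order $N\in\{3,4,6\}$. Such a group is cyclic. We fix a $G$-invariant Euclidean structure on $\R^2$ with area form $\wedge$, so that $G\subset U(1)$. Homomorphisms of $C^*$-algebras are $*$-homomorphisms.

\paragraph{Known properties.}
We use the following results.
\begin{itemize}
\item The algebra $A$ is simple and nuclear, and it has real rank zero, stable rank one and a unique tracial state $\tau$. The trace is an order isomorphism $K_0(A)\to\Z+\theta\Z$, and $x\mapsto[W_x]$ is an isomorphism $\Z^2\to K_1(A)$. See \cite{PV,Ri,EE}.
\item For a nontrivial subgroup $H\subset G$, the crossed product $A\rtimes H$ is a simple AF algebra with a unique tracial state \cite{ELPW}.
\end{itemize}

By an \emph{$H$-module} we mean a finitely generated projective Hilbert $A$-module with a compatible action of $H$. The Grothendieck group of $H$-modules is $K_0^H(A)=K_0(A\rtimes H)$. Forgetting the action and applying $\tau$, we get a map $\dim:K_0^H(A)\to\R$. The results above have three consequences:
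\begin{enumerate}
\item[(M1)] every class of positive dimension is the class of an $H$-module;
\item[(M2)] two $H$-modules with the same class are unitarily isomorphic;
\item[(M3)] if $H$ is nontrivial, the invariant endomorphisms of an $H$-module form an AF algebra.
\end{enumerate}

\paragraph{Excision.}
The next lemma combines excision of a pure state with Kishimoto's characterization of outer automorphisms \cite{Ki}. In our case it has a direct proof.

\begin{lemma}\label{exc}
There is a state $\lambda$ on $A$ with the following property. For each finite set $\mathcal F\subset A$ and each $\delta>0$, there is a nonzero projection $P\in A$ such that
\[
\|PbP-\lambda(b)P\|<\delta,\qquad \|Pb\,\alpha_g(P)\|<\delta\qquad(b\in\mathcal F,\ g\in G\setminus\{1\}).
\]
\end{lemma}

\begin{proof}
Choose $z\in\T$ with $z^2\notin e^{2\pi i\theta\Z}$. Represent $A$ on $\ell^2(\Z)$ by $U\delta_n=ze^{-2\pi in\theta}\delta_n$, $V\delta_n=\delta_{n+1}$, and let $\lambda$ be the vector state of $\delta_0$. Take continuous functions $f_n:\T\to[0,1]$ with $f_n(z)=1$ and $f_nf_{n+1}=f_{n+1}$, whose supports shrink to $z$. Put $e_n=f_n(U)$. A check on the monomials $U^iV^j$ gives
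\[
\|e_n(b-\lambda(b))e_n\|\to0\qquad(b\in A).
\]

If $g\ne1$, then $z$ is not an eigenvalue of $\alpha_g(U)$. For $g=-1$ this follows from the choice of $z$. For the other $g$, the operator $\alpha_g(U)$ is a nontrivial shift with unimodular weights. Hence $\alpha_g(e_m)\to0$ strongly. For each $m$ we have
\[
\limsup_n\|e_nb\,\alpha_g(e_n)\|^2\le\limsup_n\|e_nb\,\alpha_g(e_m^2)b^*e_n\|=\lambda(b\,\alpha_g(e_m^2)b^*),
\]
so $\|e_nb\,\alpha_g(e_n)\|\to0$. Now take $n$ large, and let $P$ be a nonzero projection in the hereditary subalgebra generated by $e_{n+1}$. Then $e_nP=P$, and both estimates follow.
\end{proof}

\section{The Structure Theorem}

\paragraph{Rational rotation algebras.}
Let $r=p/q$ be in lowest terms, $q>0$. The algebra $A_r$ consists of the sections of a bundle of $q\times q$ matrix algebras over a torus. Its center is generated by the $W_x$ with $x\in q\Z^2$. If $\pi$ is one irreducible representation, then all of them are given by
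\[
\pi_\xi(W_x)=e^{2\pi i\,x\wedge\xi}\,\pi(W_x),\qquad \xi\in\R^2,
\]
and $\pi_\xi\simeq\pi_\eta$ if and only if $\xi-\eta\in q^{-1}\Z^2$.

A generator $g$ of $G$ acts on this torus by an affine map with linear part $g$. Since $1-g$ is invertible on $\R^2$, this map has a fixed point. We may therefore choose $\pi:A_r\to\End L$ with invariant kernel. As $G$ is cyclic, $\pi$ is equivariant for a unitary representation of $G$ on $L$. With this choice, the spectrum of $A_r$ is $\R^2/q^{-1}\Z^2$ with the linear action of $G$.

Let $\Omega$ be the open Dirichlet cell of the lattice $q^{-1}\Z^2$ centered at zero. It is a square for $N=4$ and a regular hexagon for $N=3,6$. Let $Y$ be the image of $\partial\Omega$ in the torus. We get an equivariant exact sequence
\begin{equation}\label{cell}
0\longrightarrow C_0(\Omega)\otimes\End L\longrightarrow A_r\longrightarrow A_r|_Y\longrightarrow0 .
\end{equation}

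\paragraph{Graphs.}
Given subgroups $H_0,H_1\subset G$, let $Y(H_0,H_1)$ be the graph obtained from $G\times[0,1]$ by collapsing $G\times\{i\}$ to $G/H_i$ for $i=0,1$. If $N$ is even, we subdivide the edges of $Y$ at their midpoints. Then $Y=Y(H_0,H_1)$, where
\[
\begin{array}{c|c|c|l}
N&|H_0|&|H_1|&Y\\ \hline
3&3&3&\text{two points joined by three arcs}\\
4&4&2&\text{figure eight}\\
6&3&2&\text{two points joined by three arcs.}
\end{array}
\]
For $N=3,6$ we put $Z=Y$. For $N=4$ we put
\[
Z=Y(\{\pm1\},\{\pm1\})\sqcup\{\mathrm{pt}\},
\]
which is a disjoint union of two circles and a point. In all cases there is an equivariant map $\nu:Z\to Y$ which is the identity on the open edges. For $N=4$, it sends the isolated point to the fixed vertex. Note that every orbit of vertices of $Y$ lifts equivariantly to $Z$.

We denote by $u$ the unitary function on $Y$, or on $Z$, which equals $e^{2\pi i\ell}$ at the point $(1,\ell)$ of the edge $\{1\}\times[0,1]$ and equals $1$ elsewhere.

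\paragraph{Building blocks.}
The quotient in \eqref{cell} has the form $C(Y,\End\mathcal L)$ for a Hermitian $G$-vector bundle $\mathcal L$ of rank $q$. Indeed, the cyclic group $H_i$ acts on the fibre at its vertex through a unitary representation. The algebra bundle is trivial over the edge $\{1\}\times[0,1]$, and its identifications with the fibres at the two ends are implemented by unitaries. Translating these data by $G$ defines $\mathcal L$. If we forget the action, $\mathcal L$ is trivial, as is every complex vector bundle over a graph.

A \emph{Farey pair} is a pair of fractions $r=p/q$, $r'=p'/q'$ with positive denominators and $p'q-pq'=1$. For such a pair we also choose an equivariant irreducible representation $\pi':A_{r'}\to\End L'$, and we define
\[
B^0(r,r')=C(Y,\End\mathcal L)\oplus\End L',\qquad
B(r,r')=C(Z,\End\nu^*\mathcal L)\oplus\End L'.
\]
If $r,r'\in\Delta$, there are unital equivariant homomorphisms
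\[
\rho^0:A_\Delta\longrightarrow B^0(r,r'),\qquad \rho:A_\Delta\longrightarrow B(r,r').
\]
Here $\rho^0(a)=\bigl(\ev_r(a)|_Y,\ \pi'(\ev_{r'}a)\bigr)$, and $\rho$ is $\rho^0$ followed by pullback along $\nu$. Explicitly,
\[
B(r,r')\simeq
\begin{cases}
M_q(C(\T))\oplus M_q(C(\T))\oplus M_q\oplus M_{q'},&N=4,\\
M_q(C(Y))\oplus M_{q'},&N=3,6.
\end{cases}
\]
For $N=4$, a generator of $G$ exchanges the two circles, and its square reflects each of them. The action on the matrix summands is inner.

\paragraph{The structure theorem.}

\begin{theorem}\label{main}
Let $\theta$ be irrational, and let $G\subset SL_2(\Z)$ have order $N\in\{3,4,6\}$.
\begin{enumerate}
\item[(a)] There is an increasing sequence of $G$-invariant unital $C^*$-subalgebras of $A_\theta$ with dense union, each of which is equivariantly isomorphic to a block $B(r,r')$, where $r<\theta<r'$ are consecutive convergents of $\theta$.
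\item[(b)] If $N=3$ or $6$, there is no such sequence consisting of finite direct sums of matrix algebras over closed subsets of the circle.
\item[(c)] If $N=4$, there is no such sequence consisting of algebras of the form \eqref{ee}.
\end{enumerate}
\end{theorem}

Parts (b) and (c) are short arguments in $K$-theory. To prove (a), we construct embeddings $j:B(r,r')\to A$ such that $j\rho$ and $\ev_\theta$ have the same class in $KK^G$. We then show that these two maps are almost conjugate when $r$ and $r'$ are close to $\theta$.

\section{The Euler Operator and Farey Pairs}

In this section we establish the isomorphism \eqref{kk}. We use equivariant Bott periodicity in Kasparov's form \cite{Ka}: if $\Gamma$ is a closed subgroup of $\R^2\rtimes U(1)$, then $C_0(\R^2)$ and $\C$ are isomorphic in $KK^\Gamma$.

\paragraph{Independence of the parameter.}
The following proposition is the $KK^G$ version of the homotopy invariance used in \cite{ELPW}.

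\begin{proposition}\label{ev}
For each $t\in\Delta$, the map $\ev_t:A_\Delta\to A_t$ is a $KK^G$-equivalence.
\end{proposition}

\begin{proof}
Let $\Gamma=\Z^2\rtimes G$. For a separable $\Gamma$-algebra $D$, let $T_t(D)$ be its crossed product by $\Z^2$, twisted as in \eqref{weyl}. Define $T_\Delta(D)$ similarly, starting from $C(\Delta)\otimes D$. The group $G$ acts on both algebras. The functors $T_t$ and $T_\Delta$ preserve homotopies, split exact sequences and full invariant corners. By the universal property of equivariant $KK$-theory \cite{Th,Me}, they extend to functors $KK^\Gamma\to KK^G$, and $\ev_t:T_\Delta\to T_t$ remains a natural transformation.

We have to show that $\ev_t$ is invertible for $D=\C$. By Bott periodicity, we may take $D=C_0(\R^2)$ instead. Let $S_x$ be the canonical unitaries of the untwisted crossed product, and let $z$ be the variable in $\R^2$. The substitution $W_x=e^{-\pi it\,x\wedge z}S_x$ is $G$-equivariant. It identifies $\ev_t$ with the evaluation map
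\[
C(\Delta)\otimes(C_0(\R^2)\rtimes\Z^2)\longrightarrow C_0(\R^2)\rtimes\Z^2,
\]
which is an equivariant homotopy equivalence.
\end{proof}

\paragraph{The class of the Euler operator.}
Let $\mathcal W_s$ be the twisted group $C^*$-algebra of $\R^2$ defined by \eqref{weyl} with $t=s$. Let $\mathcal W$ be the corresponding algebra over an interval $[0,s_0]$. We identify $\mathcal W_0$ with $C_0(\R^2)$, the point $\eta$ corresponding to the character $x\mapsto e^{2\pi i\,x\wedge\eta}$. For $s>0$, the Schr\"odinger representation identifies $\mathcal W_s$ with the compact operators on $L^2(\R)$. There $G\subset U(1)$ acts by conjugation with metaplectic operators.

In oriented orthonormal coordinates, write $W_x=\exp i(x_1X_1+x_2X_2)$ and put $\mathcal E=X_1+iX_2$. Then $[\mathcal E,\mathcal E^*]=4\pi s$. For $s>0$ this is the Euler operator
\[
\mathcal E=\sqrt{2\pi s}\,\Bigl(\frac{d}{dy}+y\Bigr).
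\]
Its kernel is spanned by the Gaussian. We denote the projection onto this kernel by $\Pi\in\mathcal W_s$. The equivariance of the Euler operator used in \cite{SS} takes the form
\begin{equation}\label{equiv}
\alpha_g(\mathcal E)=\chi(g)\mathcal E
\end{equation}
for a character $\chi$ of $G$. The next lemma is the deformation picture of the Bott class, cf.~\cite{ENN,GvE}.

\begin{lemma}\label{bott}
There is a class $\beta\in K_0^G(\mathcal W)$ whose value at $s_0$ is $[\Pi]$.
\end{lemma}

\begin{proof}
Consider the graph projection
\[
e=\begin{pmatrix}
(1+\mathcal E^*\mathcal E)^{-1}&(1+\mathcal E^*\mathcal E)^{-1}\mathcal E^*\\
\mathcal E(1+\mathcal E^*\mathcal E)^{-1}&1-(1+\mathcal E\mathcal E^*)^{-1}
\end{pmatrix}.
\]
By Mehler's formula, the Weyl symbol of $\exp(-v\mathcal E^*\mathcal E)$, $v>0$, is a Gaussian depending continuously on $s\in[0,s_0]$. Hence $\exp(-v\mathcal E^*\mathcal E)$ and $\mathcal E\exp(-v\mathcal E^*\mathcal E)$ belong to $\mathcal W$. Their norms are at most $1$ and $v^{-1/2}$. Integrating against $e^{-v}dv$ and using $\mathcal E\mathcal E^*=\mathcal E^*\mathcal E+4\pi s$, we see that $e-\operatorname{diag}(0,1)\in M_2(\mathcal W)$.

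By \eqref{equiv}, $e$ is invariant if $G$ acts on $\C^2$ by $1\oplus\overline\chi$. Put $\beta=[e]-[\operatorname{diag}(0,1)]$. At $s=s_0$ we replace $\mathcal E$ by $c\mathcal E$ and let $c\to\infty$. Since $\mathcal E\mathcal E^*\ge4\pi s_0$, this gives a norm continuous path of invariant projections from $e$ to $\operatorname{diag}(\Pi,1)$.
\end{proof}

\paragraph{The equivalence.}

\begin{theorem}\label{farey}
For every Farey pair $r,r'\in\Delta$, the map $\rho^0:A_\Delta\to B^0(r,r')$ is a $KK^G$-equivalence. In particular, $A_\Delta\simeq C(Y)\oplus\C$ in $KK^G$.
\end{theorem}

\begin{proof}
By Proposition~\ref{ev} we may assume that $\Delta=[r,r']$. Put
\[
m=[\pi']\circ[\ev_{r'}]\circ[\ev_r]^{-1}\in KK^G(A_r,\End L').
\]
It suffices to show that the restriction $m_0$ of $m$ to the ideal in \eqref{cell} is invertible. Indeed, $m$ then splits the long exact sequences of \eqref{cell}, so that $m$ and the quotient map together form an isomorphism.

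Both $C_0(\Omega)\otimes\End L$ and $\End L'$ are isomorphic to $\C$ in $KK^G$. Thus $m_0$ is multiplication by an element of the representation ring $R(G)$. It is invertible as soon as its range in $K_0^G(\End L')=R(G)$ contains a character. By exactness, it is therefore enough to find $b\in K_0^G(A_\Delta)$ whose image in $K_0^G(A_r|_Y)$ is zero and whose image in $K_0^G(\End L')$ is a character.

\emph{1. Construction of $b$.} Put $s_0=r'-r=1/(qq')$. Induction of projective representations from $\Z^2$ to $\R^2$ is given by Rieffel's bimodule $X$, the completion of $C_c([0,s_0]\times\R^2)$ to a Hilbert $A_{[0,s_0]}$-module. Since $\R^2/\Z^2$ is compact, $\mathcal W$ acts on $X$ by compact operators \cite{Gr}. The linear action of $G$ on $\R^2$ makes $X$ equivariant. We also have the equivariant homomorphism
\[
\mu:A_{[0,s_0]}\longrightarrow A_\Delta\otimes\End\overline L,\qquad
s\mapsto t-r,\quad W_x\mapsto W_x\otimes\overline{\pi(W_x)} .
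\]
Let $b$ be the image of $\beta$ under $X$, $\mu$ and the Morita equivalence given by $\overline L$. At an irreducible representation $\varpi$ of $A_\Delta$, the fibre of the composite bimodule is the projective representation of $\R^2$ induced from $\varpi\otimes\overline\pi$.

\emph{2. The image over $Y$.} Let $\varpi=\pi_\xi$ with $\xi\in\partial\Omega$, so that $s=0$. For $x\in q\Z^2$ the operator $\pi(W_x)$ is scalar. Hence $q\Z^2$ acts in $\pi_\xi\otimes\overline\pi$, and also in the induced representation, by the character $\xi$. The spectrum of the induced representation thus lies in $\xi+q^{-1}\Z^2$, which does not meet $\Omega$. It follows that the ideal $C_0(\Omega)\subset\mathcal W_0$ acts as zero on the restriction of the bimodule to $Y$. The inclusion $C_0(\Omega)\subset C_0(\R^2)$ is an equivariant homotopy equivalence. So the image of $b$ in $K_0^G(A_r|_Y)$ is zero.

\emph{3. The image at $r'$.} The representation $\pi'\otimes\overline\pi$ of $A_{s_0}$ has dimension $qq'$. It is therefore irreducible, and is induced from a one-dimensional projective representation of the lattice $\Z\times qq'\Z$. This lattice is its own annihilator in $\R^2$ for the pairing $e^{2\pi is_0\,x\wedge y}$. Inducing further to $\R^2$, we obtain the lattice model of the Schr\"odinger representation, which is irreducible. Hence $\Pi$ acts in it as an invariant projection of rank one. By Lemma~\ref{bott}, the image of $b$ in $R(G)$ is the range of this projection, which is a character.
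\end{proof}

\section{Embeddings of the Building Blocks}

From now on, $\Delta$ is a compact interval which contains $\theta$ in its interior and contains no integer.

\paragraph{An exact sequence.}
Consider the ideal $C_0(G\times(0,1))\subset C(Y)$. For a separable $G$-algebra $D$ we have $KK^G(C(G/H),D)=K_0^H(D)$, and so we get a natural exact sequence
\begin{equation}\label{seq}
K_0(D)\stackrel{\partial}{\longrightarrow}K_0^{H_0}(D)\oplus K_0^{H_1}(D)\longrightarrow KK^G(C(Y),D)\stackrel{\kappa}{\longrightarrow}K_1(D).
\end{equation}
Up to sign, $\partial z=(\Ind^{H_0}z,-\Ind^{H_1}z)$. The middle map induces an $H_i$-module to $G$ and lets $C(Y)$ act through its values on $G/H_i$. Finally, $\kappa(\gamma)=\gamma_*[u]$.

Call $\gamma\in KK^G(C(Y),A)$ \emph{effective} if it is defined, via $\nu^*$, by a $G$-module with a unital covariant representation of $C(Z)$. Sums of effective classes are effective. For any class $\gamma$, put $\dim\gamma=\tau(\gamma_*[1])$.

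\paragraph{Effective classes of small dimension.}

\begin{lemma}\label{small}
Given $z\in K_1(A)$ and $\varepsilon>0$, there is an effective class $\gamma$ with $\kappa(\gamma)=z$ and $\dim\gamma<\varepsilon$.
\end{lemma}

\begin{proof}
We first represent a larger graph and then cut the additional edges. Remove the isolated point of $Z$, if there is one, and call the result $Z^\circ$. Join each vertex $v$ of $Z^\circ$ by a segment $S_v$ to one new $G$-fixed point. This gives a $G$-graph $Z'$. The edge $\{1\}\times[0,1]$ and the two segments at its ends form a circle in $Z'$.

Choose a projection $e\in A$ with $0<N\tau(e)<\varepsilon$ and a unitary in $eAe$ of class $z$. Restriction to the circle, followed by the functional calculus of this unitary, is a homomorphism $C(Z')\to eAe$. By induction we obtain a covariant representation $\varphi$ of $C(Z')$ on the $G$-module $E=\bigoplus_g\alpha_g(e)A$. The other translates of the circle miss the open edge $\{1\}\times(0,1)$. Hence $[\varphi(u)]=z$, where $u$ is extended by $1$.

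Let $D_v\subset\End E$ be the hereditary subalgebra generated by $\varphi(C_0(\operatorname{int}S_v))$. These subalgebras are mutually orthogonal, and $\varphi(C(Z'))$ acts on each of them by multipliers. Let $\ell_v$ be the linear coordinate on $S_v$ which equals $0$ at the new point and $1$ at $v$. It defines a multiplier of $D_v$ which is invariant under the stabilizer $G_v$, and $\ell_v-\ell_v^2\in D_v^{G_v}$.

The group $G_v$ is nontrivial, so $D_v^{G_v}$ is AF by (M3). Projections lift modulo AF ideals \cite{Br}. Hence there is a self-adjoint $d_v\in D_v^{G_v}$ such that $\ell_v+d_v$ is a projection in the multiplier algebra of $D_v$. We choose $d_v$ for one vertex in each orbit and translate by $G$.

For $f\in C(Z^\circ)$, let $\widetilde f$ be its extension to $Z'$ by $f(v)\ell_v$ on $S_v$. Put
\[
\varphi'(f)=\varphi(\widetilde f)+\sum_vf(v)d_v .
\]
The element $\varphi'(f_1)\varphi'(f_2)-\varphi'(f_1f_2)$ lies in $\bigoplus_vD_v$. It also annihilates this algebra, because $\varphi'(f)$ acts on $D_v$ as $f(v)(\ell_v+d_v)$. It is therefore zero, and $\varphi'$ is an equivariant homomorphism. Since $\varphi'(u-1)=\varphi(u-1)$, the module $\varphi'(1)E$ defines the required class.
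\end{proof}

\paragraph{The embedding.}
We regard $u$ as a central unitary of $B(r,r')$, equal to $1$ in the matrix summands.

\begin{lemma}\label{inj}
Let $j:B(r,r')\to A$ be a unital equivariant homomorphism which is nonzero on each matrix summand. If $[j(u)]\ne0$ in $K_1(A)$, then $j$ is injective.
\end{lemma}

\begin{proof}
The kernel corresponds to an invariant open subset of the spectrum, which contains no isolated point. If this subset is nonempty, it meets the edge $\{1\}\times(0,1)$. Then $j(u)$ has a gap in its spectrum, so $[j(u)]=0$.
\end{proof}

\begin{proposition}\label{emb}
Let $r<\theta<r'$ be a Farey pair in $\Delta$. There is a unital equivariant embedding $j:B(r,r')\to A$ such that $[j\rho]=[\ev_\theta]$ in $KK^G(A_\Delta,A)$ and $[j(u)]\neq0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{farey} and the Morita equivalences given by $\mathcal L$ and $L'$, the class $[\ev_\theta]$ corresponds to a pair
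\[
(\gamma,\gamma')\in KK^G(C(Y),A)\oplus K_0^G(A).
\]
Rieffel's projections \cite{Ri} depend continuously on $t\in\Delta$. So $K_0(A_\Delta)$ contains a class whose canonical trace in $A_t$ equals $t$. Its ranks in the two summands of $B^0(r,r')$ are $p$ and $p'$, while the unit has ranks $q$ and $q'$. Hence
\[
q\dim\gamma+q'\dim\gamma'=1,\qquad p\dim\gamma+p'\dim\gamma'=\theta .
\]
This gives $\dim\gamma=p'-q'\theta>0$ and $\dim\gamma'=q\theta-p>0$. By (M1), $\gamma'$ is the class of a nonzero $G$-module $E'$.

Next we show that $\gamma$ is effective. Lemma~\ref{small} gives an effective class $\gamma_1$ with $\kappa(\gamma_1)=\kappa(\gamma)$ and $\dim\gamma_1<\dim\gamma$. By \eqref{seq}, $\gamma-\gamma_1$ comes from a pair $(y_0,y_1)$. The two numbers $[G:H_i]\dim y_i$ have positive sum. Adding $\partial z$ to the pair changes them by $N\tau(z)$ and $-N\tau(z)$. Since $\tau(K_0(A))$ is dense in $\R$, we can make both numbers positive. Then $y_0$ and $y_1$ are classes of nonzero modules by (M1). We lift the two orbits of vertices to $Z$ and conclude that $\gamma$ is effective. Let $E$ be the resulting module. For $N=4$, the isolated point of $Z$ acts nontrivially on it.

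The $G$-module
\[
\bigl(C(Z,\nu^*\mathcal L)\otimes_{C(Z)}E\bigr)\oplus(L'\otimes E')
\]
carries a unital covariant representation of $B(r,r')$, whose composition with $\rho$ has class $[\ev_\theta]$. Restricting to the scalars, we see that this module has class $[A]$ in $K_0^G(A)$. By (M2) it is isomorphic to $A$. This defines $j$.

By Proposition~\ref{ev} and Theorem~\ref{farey}, $\gamma_*:K_1(C(Y))\to K_1(A)$ is an equivariant isomorphism. The translates of $[u]$ generate $K_1(C(Y))$, so $\kappa(\gamma)\ne0$. Thus $[j(u)]=q\kappa(\gamma)\ne0$, and $j$ is injective by Lemma~\ref{inj}.
\end{proof}

\section{Uniqueness of Equivariant Homomorphisms}

\begin{theorem}\label{uniq}
Let $\psi_k:A_\Delta\to A$ be unital equivariant homomorphisms such that $[\psi_k]=[\ev_\theta]$ in $KK^G(A_\Delta,A)$ and $\|\psi_k(t-\theta)\|\to0$. Then there are $G$-invariant unitaries $w_k\in A$ such that
\[
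\|w_k\psi_k(a)w_k^*-\ev_\theta(a)\|\to0\qquad\text{for all }a\in A_\Delta .
\]
\end{theorem}

As in \cite{Sch}, we first compare the maps in a von Neumann algebra and then study their difference in the trace-kernel ideal.

\paragraph{The trace-kernel ideal.}
Fix a free ultrafilter $\omega$ on $\mathbb N$, and let $A_\omega$ be the norm ultrapower of $A$. It contains $A$ as the constant sequences. Put
\[
\mathbf J=\{(b_k)\in\ell^\infty(A)\mid\lim_\omega\tau(b_k^*b_k)=0\},
\]
and let $J$ be the image of $\mathbf J$ in $A_\omega$. The weak closure $\mathcal R$ of $A$ in the tracial representation is the hyperfinite $\mathrm{II}_1$ factor, and $\ell^\infty(A)/\mathbf J$ is its tracial ultrapower $\mathcal R^\omega$. We define $KK^G(\,\cdot\,,\mathbf J)$ as the direct limit over the separable invariant subalgebras of $\mathbf J$. The sequence \eqref{seq} is then exact for $D=\mathbf J$ as well.

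\begin{lemma}\label{coord}
The coordinate maps define an injection
\[
KK^G(A_\Delta,\mathbf J)\longrightarrow\prod_kKK^G(A_\Delta,A).
\]
\end{lemma}

\begin{proof}
1. For every subgroup $H\subset G$, the map $K_0^H(\mathbf J)\to\prod_kK_0^H(A)$ is injective. Indeed, $\mathbf J\rtimes H$ is an ideal in the algebra $\ell^\infty(A\rtimes H)$, which has real rank zero. So its $K_0$-group is generated by projections in its matrix algebras. If two such projections have the same classes in all coordinates, they are equivalent by (M2).

The sequences in the range of this map have bounded dimensions, which tend to zero along $\omega$. For trivial $H$, every such sequence is in the range. This is because each $z\in K_0(A)$ is, up to sign, the class of a projection of trace $|\tau(z)|$.

2. The map $K_1(\mathbf J)\to\prod_kK_1(A)$ is injective. Indeed, $K_1(\mathbf J)$ injects into $K_1(\ell^\infty(A))$, since projections in matrices over the quotient lift by real rank zero. A unitary in $M_n(A)$ with zero class is homotopic to $1$ by stable rank one. By Lin's theorem \cite{Li}, it is then a limit of unitaries with finite spectrum. Hence it is a product of two exponentials $e^{ih}$ with $h=h^*$ and $\|h\|\le\pi$. A sequence of such unitaries is therefore trivial in $K_1(\ell^\infty(A))$.

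3. By Theorem~\ref{farey} and step 1, it remains to consider a class $\gamma\in KK^G(C(Y),\mathbf J)$ with zero coordinates. By step 2, $\kappa(\gamma)=0$. So $\gamma$ comes from a pair $y=(y_0,y_1)$ in \eqref{seq}. The $k$th coordinate of $y$ is $\partial z_k$ for some $z_k\in K_0(A)$. Up to sign, $|H_0|\tau(z_k)$ is the dimension of the $k$th coordinate of $y_0$. By step 1, the sequence $(z_k)$ comes from an element $z\in K_0(\mathbf J)$, and $y=\partial z$. Thus $\gamma=0$.
\end{proof}

\paragraph{Stable uniqueness.}
We use the stable uniqueness theorem of Gabe and Szab\'o \cite{GS} in the following form.

\medskip\noindent
(SU) \emph{Let $D$ be a separable $G$-algebra. Let $\varphi,\psi:A\to\mathcal M(D)$ be unital equivariant homomorphisms which agree modulo $D$ and satisfy $[\varphi,\psi]=0$ in $KK^G(A,D)$. Then there are a countably generated Hilbert $D$-module $\mathcal H$ with a compatible $G$-action, a unital covariant representation $\sigma$ of $A$ on $\mathcal H$, and invariant unitaries $u_n\in1+\mathcal K(D\oplus\mathcal H)$ such that}
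\begin{equation}\label{su}
\|u_n(\psi\oplus\sigma)(a)-(\varphi\oplus\sigma)(a)u_n\|\to0\qquad(a\in A).
\end{equation}

The theorem in \cite{GS} is stated for anchored Cuntz pairs of cocycle representations into $\mathcal M(D\otimes\mathcal K)$. Our pair has trivial cocycles and is therefore anchored. The theorem gives \eqref{su} after stabilization, with $\sigma$ possibly nonunital and with asymptotically invariant $u_n$. To obtain (SU), compress by the common image of $1\in A$, average over $G$, and take the unitary part.

\paragraph{Absorption.}
The next lemma places the auxiliary module $\mathcal H$ inside $A_\omega$. Its proof adapts the excision and comparison argument of Matui and Sato \cite{MS}. Related equivariant arguments appear in \cite{Sz1}, and a general theorem on removing the auxiliary summand appears in \cite{Sz2}.

\begin{lemma}\label{abs}
Let $D\subset J$ be a separable invariant $C^*$-subalgebra with $AD\subset D$, and let $\mathcal H,\sigma$ be as in {\rm(SU)}. There is an equivariant linear map $w:\mathcal H\to A_\omega$ such that
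\[
w(\xi)^*w(\zeta)=\langle\xi,\zeta\rangle,\qquad aw(\xi)=w(\sigma(a)\xi),\qquad Dw(\xi)=0
\]
for all $\xi,\zeta\in\mathcal H$ and $a\in A$.
\end{lemma}

\begin{proof}
\emph{1. Reduction to finite sets.} Let $\mathcal X\subset\mathcal H$ and $\mathcal F\subset A$ be finite invariant sets with $1\in\mathcal F$, and let $\varepsilon>0$. It suffices to find $w_\xi\in A_\omega$, $\xi\in\mathcal X$, such that
\begin{equation}\label{approx}
\alpha_g(w_\xi)=w_{g\xi},\qquad Dw_\xi=0,\qquad
\|w_\xi^*aw_\zeta-\langle\xi,\sigma(a)\zeta\rangle\|<\varepsilon\quad(a\in\mathcal F).
\end{equation}
Indeed, the usual diagonal argument in the ultrapower then gives elements with $w_\xi^*aw_\zeta=\langle\xi,\sigma(a)\zeta\rangle$ for all $a\in A$ and all $\xi,\zeta$ in a countable dense invariant set, still satisfying the first two conditions. The map $\xi\mapsto w_\xi$ is isometric and extends to $\mathcal H$. Linearity and the identity $aw(\xi)=w(\sigma(a)\xi)$ follow by expanding $x^*x$ for the corresponding differences $x$.

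\emph{2. Factorization.} The map $a\mapsto(\langle\xi,\sigma(a)\zeta\rangle)_{\xi,\zeta\in\mathcal X}$ is completely positive. Since $A$ is nuclear, this map is a pointwise limit of compositions of a unital completely positive map $A\to M_n$ and a completely positive map $M_n\to M_{|\mathcal X|}(D)$.

Let $\lambda$ be the state of Lemma~\ref{exc}. Its GNS representation is faithful and contains no nonzero compact operator. By the matrix form of Glimm's lemma \cite[Sec.~1.7]{BO}, the first map in such a composition is a pointwise limit of maps $a\mapsto(\lambda(c_i^*ac_j))_{ij}$ with $c_i\in A$. For the second map we take the square root of its Choi matrix. We thus find finitely many $c_i\in A$ and $d_{li\xi}\in D$ such that
\begin{equation}\label{fact}
\Bigl\|\langle\xi,\sigma(a)\zeta\rangle-\sum_{l,i,j}\lambda(c_i^*ac_j)\,d_{li\xi}^*d_{lj\zeta}\Bigr\|<\frac\varepsilon2
\qquad(a\in\mathcal F,\ \xi,\zeta\in\mathcal X).
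\end{equation}
Choose $P$ by Lemma~\ref{exc} for the elements $c_i^*a\,\alpha_g(c_j)$, with $a\in\mathcal F$ and $g\in G$, and for a small $\delta>0$.

\emph{3. Comparison.} For each positive $h\in J$ there is a projection $f\in J$ with $fh=h$. To see this, represent $h$ by positive elements $h_k$ with finite spectrum, put $\varepsilon_k=\tau(h_k^2)^{1/4}$, and let $f_k$ be the spectral projection of $h_k$ for $(\varepsilon_k,\infty)$. Then $\tau(f_k)\le\varepsilon_k^2$ and $\|h_k-f_kh_k\|\le\varepsilon_k$. If $h=PhP$, the construction can be carried out in $PAP$.

Let $h$ be strictly positive in $D$. Take such a projection $f$ for $h$, and such a projection $f'\le P$ for $PhP$. Then $Q=P-f'$ satisfies $QhQ=0$, so that $DQ=0$. The limit trace of $Q$ is $\tau(P)>0$, and that of $f$ is zero. By comparison of projections in $A$, there are $s_l\in A_\omega$ with
\[
s_l^*s_m=\delta_{lm}f,\qquad Qs_l=s_l .
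\]

\emph{4. Averaging.} Put $v_\xi=\sum_{l,i}c_is_ld_{li\xi}$. Since $Dc_i\subset D$, we have $Dv_\xi=0$. Since $Ps_l=s_l$, we have for $a\in\mathcal F$
\[
v_\xi^*av_\zeta=\sum_{l,i,j}\lambda(c_i^*ac_j)\,d_{li\xi}^*d_{lj\zeta}+O(\delta),\qquad
v_\xi^*a\,\alpha_g(v_\zeta)=O(\delta)\quad(g\ne1).
\]
The constants depend only on the data in \eqref{fact}. Now put
\[
w_\xi=N^{-1/2}\sum_{g\in G}\alpha_g(v_{g^{-1}\xi}).
\]
The first two conditions in \eqref{approx} hold. In $w_\xi^*aw_\zeta$, the terms with two different group elements are $O(\delta)$. The sum of the other terms is within $\varepsilon/2+O(\delta)$ of
\[
\frac1N\sum_g\alpha_g\bigl(\langle g^{-1}\xi,\sigma(\alpha_g^{-1}a)g^{-1}\zeta\rangle\bigr)=\langle\xi,\sigma(a)\zeta\rangle .
\]
This proves \eqref{approx} for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniq}]
Fix a finite subset of $A_\Delta$ and $\varepsilon>0$. Consider the set of $k$ for which some invariant unitary conjugates $\psi_k$ to within $\varepsilon$ of $\ev_\theta$ on this subset. It suffices to show that this set is cofinite, that is, that it belongs to every free ultrafilter $\omega$.

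The constant sequence $(\ev_\theta)$ and the sequence $(\psi_k)$ define homomorphisms $\Phi,\Psi:A_\Delta\to\ell^\infty(A)$. Since $\psi_k(t-\theta)\to0$, they induce unital equivariant homomorphisms $\varphi,\psi:A\to A_\omega$. Here $\varphi$ is the inclusion.

\emph{1. Comparison modulo $J$.} The maps $\overline\varphi,\overline\psi:A\to\mathcal R^\omega$ preserve the trace, so they extend to $\mathcal R$. Since $\mathcal R$ is a hyperfinite factor, there is a unitary $v\in\mathcal R^\omega$ with $v\overline\psi(\cdot)v^*=\overline\varphi$. Each $\alpha_g(v)$ has the same property.

The action of $G$ on $\mathcal R$ is outer. Indeed, if $yW_x=W_{gx}y$ for all $x$, then the moduli of the Fourier coefficients of $y$ are invariant under translation by $(g-1)\Z^2$. For $g\ne1$ this forces $y=0$. By Connes' theorem \cite{Co}, the action is conjugate to the infinite tensor power of conjugation by the regular representation. Taking diagonal projections in sufficiently distant tensor factors, we find projections $e_g\in\mathcal R^\omega$ with $\sum e_g=1$ and $\alpha_h(e_g)=e_{hg}$, which commute with $\overline\varphi(A)$, $\overline\psi(A)$ and all $\alpha_h(v)$.

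Then $\sum_ge_g\alpha_g(v)$ is an invariant unitary conjugating $\overline\psi$ to $\overline\varphi$. It is an exponential in the fixed point von Neumann algebra, so it lifts to a sequence of invariant unitaries in $A$. We conjugate the $\psi_k$ by these unitaries. This does not change their classes, and afterwards $\Phi$ and $\Psi$ agree modulo $\mathbf J$.

\emph{2. The difference class.} The pair $(\Phi,\Psi)$ now defines a class in $KK^G(A_\Delta,\mathbf J)$. Its coordinates are $[\ev_\theta]-[\psi_k]=0$, so it vanishes by Lemma~\ref{coord}. We pass to $J$ and use Proposition~\ref{ev}. This gives a separable invariant subalgebra $D\subset J$ such that
\[
AD\subset D,\qquad(\varphi-\psi)(A)\subset D,\qquad[\varphi,\psi]=0\in KK^G(A,D).
\]
Take $\mathcal H$, $\sigma$, $u_n$ from (SU), and $w$ from Lemma~\ref{abs}.

\emph{3. Removal of $\sigma$.} The map $\iota:D\oplus\mathcal H\to A_\omega$, $\iota(d,\xi)=d+w(\xi)$, preserves inner products. It therefore induces an equivariant homomorphism
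\[
\Lambda:\mathcal K(D\oplus\mathcal H)\longrightarrow A_\omega,\qquad
\Lambda\bigl(\eta\langle\eta',\cdot\,\rangle\bigr)=\iota(\eta)\iota(\eta')^*,
\]
which is the identity on the corner $D$. Since $Dw(\xi)=0$, the map $\iota$ intertwines $\varphi\oplus\sigma$ with $\varphi$, and also $\psi\oplus\sigma$ with $\psi$. The elements $\widetilde u_n=1+\Lambda(u_n-1)$ are invariant unitaries, and
\[
\widetilde u_n\psi(a)-\varphi(a)\widetilde u_n
=\Lambda\bigl(u_n(\psi\oplus\sigma)(a)-(\varphi\oplus\sigma)(a)u_n\bigr)\longrightarrow0 .
\]
To finish, we take $n$ large and lift $\widetilde u_n$ to a sequence of invariant unitaries in $A$.
\end{proof}

\section{Proof of the Structure Theorem}

\paragraph{Approximation by invariant blocks.}
Let $r_k<\theta<r_k'$ be the convergents of $\theta$ with indices $2k$ and $2k+1$. They form Farey pairs, and we discard the finitely many pairs which are not contained in $\Delta$. Let $\rho_k$ be the corresponding maps, and let $j_k$ be given by Proposition~\ref{emb}. Since $\|\rho_k(t-\theta)\|\le r_k'-r_k$, Theorem~\ref{uniq} applies to $\psi_k=j_k\rho_k$. The algebras
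\[
B_k=w_k\,j_k\bigl(B(r_k,r_k')\bigr)\,w_k^*
\]
are invariant unital copies of the blocks, and
\begin{equation}\label{dist}
\operatorname{dist}(a,B_k)\to0\qquad\text{for all }a\in A .
\end{equation}

\paragraph{Perturbation of a block.}
To make these algebras increasing, we need an equivariant form of the stability of one-dimensional blocks, cf.~\cite{Lo}. We start from two known facts. First, $C_0((0,1),M_q)$ is semiprojective \cite{Lo}. Second, a finite-dimensional $G$-algebra $F$ is equivariantly semiprojective \cite{Ph}. Applied to $\prod D_k/\bigoplus E_k$, the second fact gives the following statement.

\medskip\noindent
(FD) \emph{Let $y_k:F\to D_k$ be a bounded sequence of unital equivariant $*$-linear maps which are asymptotically multiplicative. Suppose that $y_k$ is multiplicative modulo an invariant ideal $E_k\subset D_k$. Then there are $z_k:F\to E_k$ with $\|z_k\|\to0$ such that $y_k+z_k$ is a unital equivariant homomorphism for large $k$.}

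\begin{lemma}\label{pert}
Let $B$ be one of the algebras $B_m$, let $\mathcal F\subset B$ be finite, and let $\varepsilon>0$. For all large $k$ there is a unital equivariant homomorphism $\iota:B\to B_k$ with $\|\iota(b)-b\|<\varepsilon$ for $b\in\mathcal F$.
\end{lemma}

\begin{proof}
Trivialize the bundle over the edge $\{1\}\times[0,1]$ and translate this trivialization by $G$. Let $I=C_0(G\times(0,1),M_q)\subset B$ be the ideal of the open edges. Then $F=B/I$ is finite-dimensional.

For small $\delta>0$, let $B^\delta\subset B$ consist of the elements which are constant on the parts $[0,\delta]$ and $[1-\delta,1]$ of each edge. Put $I^\delta=I\cap B^\delta$, so that $B^\delta/I^\delta=F$. Reparametrization of the edges gives equivariant isomorphisms $B\to B^\delta$, which tend pointwise to the identity as $\delta\to0$. It therefore suffices to fix $\delta$ and to find unital equivariant homomorphisms $B^\delta\to B_k$ which converge pointwise to the inclusion in $A$.

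\emph{1. The edges.} Let $I_1$ be the summand of $I$ corresponding to $1\in G$. The hereditary subalgebra of $A$ generated by $I_1$ has an approximate unit of projections. The $G$-translates of each of these projections are mutually orthogonal. We run through this approximate unit sufficiently slowly, use \eqref{dist}, and apply (FD) to the algebra $C(G)\oplus\C$ with $D_k=E_k=B_k$. This gives projections $P_k\in B_k$ with mutually orthogonal translates and with $P_kx\to x$ for all $x\in I_1$.

By \eqref{dist} and the semiprojectivity of $I_1$, there are homomorphisms $I_1\to P_kB_kP_k$ converging to the inclusion. Translating by $G$, we obtain equivariant homomorphisms $\phi_k:I\to B_k$ with $\phi_k(x)\to x$.

\emph{2. The vertices.} Choose a unital equivariant $*$-linear section $s:F\to B^\delta$. By \eqref{dist} and averaging, there are maps $s_k:F\to B_k$ of the same kind with $s_k\to s$. Let $\chi\in I$ be an invariant scalar function with values in $[0,1]$ which equals $1$ on $G\times[\delta,1-\delta]$. Put
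\[
y_k(f)=\phi_k(\chi s(f))+(1-\phi_k(\chi))^{1/2}s_k(f)(1-\phi_k(\chi))^{1/2}.
\]
Then $y_k\to s$, because $\chi$ is central in $B$. Moreover,
\[
y_k(f)\phi_k(x)=\phi_k(s(f)x)\qquad(x\in I^\delta).
\]

Let $\mathcal N_k$ be the idealizer of $\phi_k(I^\delta)$ in $B_k$, and let $E_k$ be the two-sided annihilator of $\phi_k(I^\delta)$. Then $\phi_k(I^\delta)$ and $E_k$ are invariant ideals of $\mathcal N_k$ with zero intersection. The last identity shows that $y_k(F)\subset\mathcal N_k$ and that
\[
y_k(f)y_k(f')-y_k(ff')-\phi_k\bigl(s(f)s(f')-s(ff')\bigr)\in E_k .
\]
These elements tend to zero. We apply (FD) with $D_k=\mathcal N_k/\phi_k(I^\delta)$, which contains $E_k$ as an ideal, and obtain corrections $z_k:F\to E_k$. The map
\[
x+s(f)\longmapsto\phi_k(x)+y_k(f)+z_k(f)\qquad(x\in I^\delta,\ f\in F)
\]
is a unital equivariant homomorphism modulo each of the two ideals. Hence it is a unital equivariant homomorphism $B^\delta\to B_k$. These maps converge to the inclusion.
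\end{proof}

\paragraph{Proof of part (a).}
Using \eqref{dist} and Lemma~\ref{pert}, we choose inductively indices $k_1<k_2<\cdots$, finite generating sets $\mathcal F_n\subset B_{k_n}$, and unital equivariant homomorphisms $\iota_n:B_{k_n}\to B_{k_{n+1}}$ such that
\[
\|\iota_n(b)-b\|<2^{-n-1}\quad(b\in\mathcal F_n),\qquad\iota_n(\mathcal F_n)\subset\mathcal F_{n+1}.
\]
We also require $\mathcal F_n$ to contain the unitary $u$ of the block, the units of its matrix summands, and elements within $2^{-n}$ of $U$ and $V$.

As $m\to\infty$, the compositions $\iota_m\cdots\iota_n$ converge on $\mathcal F_n$, and hence on all of $B_{k_n}$. The limits are unital equivariant homomorphisms $\overline\iota_n:B_{k_n}\to A$ with
\[
\overline\iota_{n+1}\iota_n=\overline\iota_n,\qquad\|\overline\iota_n(b)-b\|\le2^{-n}\quad(b\in\mathcal F_n).
\]
Their ranges increase. The closure of their union contains $U$ and $V$, so it equals $A$. Finally, $\overline\iota_n$ is nonzero on each matrix summand, and $[\overline\iota_n(u)]=[u]\ne0$ in $K_1(A)$. By Lemma~\ref{inj}, each $\overline\iota_n$ is injective. This proves (a).

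\paragraph{Proof of part (b).}
Let $H\subset G$ be the subgroup of order three, with generator $g$. Let $C$ be an invariant subalgebra of the kind described in (b). Then $K_1(C)$ has a basis indexed by the full circles in the spectrum, and $H$ permutes this basis up to signs. Since $H$ has odd order, $K_1(C)$ is a sum of copies of $\Z$ and $\Z[H]$. Hence $H^1(H,K_1(C))=0$.

Both $K$-theory and the cohomology of $H$ commute with direct limits. A sequence as in (b) would thus give $H^1(H,K_1(A))=0$. However, $1+g+g^2=0$ on $K_1(A)=\Z^2$, and so
\[
H^1(H,K_1(A))=\Z^2/(1-g)\Z^2\simeq\Z/3 .
\]

\paragraph{Proof of part (c).}
Suppose that such a sequence exists. For a sufficiently late term $C$, the map $\Z^2\simeq K_1(C)\to K_1(A)$ is surjective and hence bijective. A generator $g$ of $G$ then acts on $K_1(C)$ with order four, so it exchanges the two summands of $C$. The difference of their units is a unitary $v\in A$ with $\alpha_g(v)=-v$.

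Consequently $[1]=\chi\cdot[1]$ in $K_0^G(A)$, where $\chi$ is the character of order two. We apply Proposition~\ref{ev} to an interval containing $0$ and $\theta$, and then the equivariant homomorphism $A_0\to\C$, $W_x\mapsto1$. This gives $1=\chi$ in $R(G)$, which is false. Theorem~\ref{main} is proved.

\end{document}
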